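# Identification and maximum likelihood estimation for phylogenetic models with finitely many rate classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the general time-reversible model of sequence evolution with an unknown distribution of rates across sites. If there are at most $K$ rate classes and more than $24(K-1)$ taxa, then the tree, its edge lengths, the rate matrix and the rate distribution are identified. No parameter values are excluded, and the bound depends neither on the shape of the tree nor on its edge lengths. This covers the free-rate model and the model with invariable sites and discrete gamma rates. The linear order in $K$ is optimal, even for the tree topology alone. For discrete gamma rates without invariable sites, four taxa suffice. We deduce consistency of the maximum likelihood estimator. For group-based substitution models, the rate distribution may be estimated nonparametrically.

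## 1 Introduction

A rates-across-sites model for one site of an alignment of $n$ sequences has three ingredients: a tree $T$ with leaves $1,\dots,n$ and edge lengths $t_e$; a reversible rate matrix $Q$ on $S=\{1,\dots,\kappa\}$, $\kappa\ge2$, with stationary distribution $\pi$; and a latent rate $R\ge0$ with distribution $\mu$. Write $M(t)=\exp(tQ)$. Given $R=r$, the states $X_v$ at the vertices form a Markov chain on $T$ with marginal distribution $\pi$ and transition matrix $M(rt_e)$ along the edge $e$. Only the leaf states $Y=(X_1,\dots,X_n)$ are observed. We denote their distribution by $P_\theta$, where $\theta=(T,(t_e),Q,\mu)$. The support points of $\mu$ are called rate classes.

Without rate variation, identification is classical (Chang, 1996). If $\mu$ is arbitrary, not even the topology of $T$ is identified (Steel, Székely and Hendy, 1994). Data analysis takes place between these extremes, with a finitely supported $\mu$. Usual choices are a discretized gamma distribution (Yang, 1994), often with an extra class of invariable sites, and a distribution with free rates and weights (Yang, 1995). Nguyen, von Haeseler and Minh (2018) point out that the theory for invariable sites with gamma rates concerns the continuous distribution. They describe identifiability of the discrete version, which is the one implemented in most software, as likely but unproven.

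We show that every model with at most $K$ rate classes is identified, at every parameter value, once $n$ exceeds an explicit linear function of $K$. A converse shows that a linear number of leaves is necessary. For group-based matrices $Q$, the competing rate distribution may be arbitrary. For discrete gamma rates without invariable sites, a separate argument lowers the requirement to $n\ge4$.

Earlier results either fix a continuous family of rates or restrict the other parameters. Allman, Ané and Rhodes (2008) treat continuous gamma rates, for all parameters if $\kappa=4$ and for generic parameters otherwise; see also Wu and Susko (2010). Chai and Housworth (2011) add invariable sites, apart from exceptional cases. For finitely many classes, Allman and Rhodes (2006) obtain generic identifiability of the topology if $K<\kappa$, which allows three classes for DNA. Yourdkhani, Allman and Rhodes (2021) give a generic result for protein profile mixtures. Rhodes and Sullivant (2012) and Kagy and Sullivant (2025) allow many components on large trees. Their theorems exclude a null set of parameters, and rate-scaled components themselves form a null set in their models. Closest in spirit is the work of Mossel and Roch (2013), who identify the topology under general rate distributions. They require upper and lower bounds on the edge lengths and a quantitative condition on $\mu$, and the number of leaves needed is an unspecified function of these bounds.

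Our method comes from hidden Markov models. Alexandrovich, Holzmann and Leister (2016) observed that state-dependent distributions which are merely distinct give rise to linearly independent distributions of blocks of observations. Invertible transitions preserve dimension, and multiplication by a function of one further observation increases it. Kruskal's (1977) theorem then applies as in Allman, Matias and Rhodes (2009), but without genericity. We apply this idea to the hidden state $(R,X_v)$. Two new difficulties arise. On a tree, large blocks have to be joined to each other, and the gains made in both must add up. Moreover, two competing trees need not agree on which blocks are conditionally independent.

## 2 Identification

We work under the following conditions.

**A1.** All internal vertices of $T$ have degree at least three, and all edge lengths are positive.

**A2.** The matrix $Q$ is irreducible and reversible, $-\sum_a\pi_aQ_{aa}=1$, and $\mu$ has mean one.

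**A3.** The distribution $\mu$ has at most $K$ support points, where $K\ge2$.

The two normalizations in A2 only fix the unit of length. The rate zero is permitted. A tree is binary if all its internal vertices have degree three.

**Theorem 1.** *Let $\theta$ and $\theta'$ satisfy A1–A3, and suppose that $P_\theta=P_{\theta'}$. If $n>24(K-1)$, then $\theta=\theta'$. If both trees are binary, then $n>18K-12$ suffices.*

Since $K$ is only an upper bound, the number of classes is identified as well. The theorem includes multifurcating and clock-like trees, and matrices with repeated eigenvalues such as the Jukes–Cantor matrix.

The discrete gamma distribution with shape $\alpha>0$ and $L\ge2$ categories is obtained by cutting a gamma distribution into $L$ intervals of equal probability. Each interval is replaced by its conditional mean, or each by its conditional median. We regard $L$ and this convention as fixed. Invariable sites are included by giving weight $p\in[0,1)$ to the rate zero. Finally, the rates are scaled to have mean one.

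**Corollary 2.** *In the model with invariable sites and discrete gamma rates, under A1 and A2, the parameters $T,(t_e),Q,\alpha$ and $p$ are identified if $n>24L$. Among binary trees, $n>18L+6$ suffices.*

For the customary $L=4$, these conditions read $n\ge97$ and $n\ge79$.

Next we show that the number of leaves in Theorem 1 has to grow linearly with $K$.

**Example 1.** Let $T$ be a star with all edges of length $t$, and let $Q$ be the Jukes–Cantor matrix on any number of states, with nonzero eigenvalue $-\lambda$. Given $R$, each pattern probability is a polynomial of degree at most $n$ in $Z=\exp(-\lambda tR)$. Hence $P_\theta$ depends only on the first $n$ moments of $Z$. The distribution of $Z$ has $2K-1$ free parameters, and a continuous map from an open subset of $\mathbb R^{2K-1}$ to $\mathbb R^{n}$ is not injective if $n\le2K-2$. So $(t,\mu)$ is not identified for such $n$.

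The obstruction persists for binary trees, and it affects the topology. The next theorem is a quantitative form of the phenomenon found by Steel, Székely and Hendy (1994).

**Theorem 3.** *Let $n\ge4$. Suppose that $\kappa=2$ and $K\ge16n$, or that $\kappa=4$ and $K\ge512n$. Then there are $\theta,\theta'$ satisfying A1–A3, with the same rate matrix and with binary trees of different topologies, such that $P_\theta=P_{\theta'}$.*

For some substitution models, A3 is needed only for the true parameter. We call $Q$ group-based if $S$ carries the structure of an abelian group for which $Q_{ab}$ depends only on $b-a$. The Jukes–Cantor and Kimura models are of this kind.

**Theorem 4.** *If $Q$ is group-based, then Theorem 1 remains true when $\theta'$ is only required to satisfy A1 and A2.*

Finally, in the absence of invariable sites, the ordering of the gamma family allows us to treat small trees.

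**Theorem 5.** *In the model with discrete gamma rates and $p=0$, under A1 and A2, the parameters $T,(t_e),Q$ and $\alpha$ are identified for every $n\ge4$. The same holds for continuous gamma rates.*

For $n\ge4$, the last statement removes the genericity condition of Allman, Ané and Rhodes (2008) for $\kappa\ne4$. As they note, three leaves do not suffice for the symmetric two-state model.

## 3 Maximum likelihood estimation

Let $Y^{(1)},\dots,Y^{(N)}$ be independent sites with distribution $P_{\theta_0}$. The log-likelihood is
$$\ell_N(\theta)=\sum_{i=1}^N\log P_\theta(Y^{(i)}).$$
Fix $0<t_-<t_+$, a number $r_+\ge1$, and a compact set $\mathcal Q$ of matrices as in A2. Let $\Theta$ consist of the parameters satisfying A1 and A2 for which $Q\in\mathcal Q$, $\mu([0,r_+])=1$, all edges have length at most $t_+$, and edges ending in leaves have length at least $t_-$. Let $\Theta_K$ be the subset on which A3 holds. Convergence of parameters means convergence of the distances between leaves and of $Q$, together with weak convergence of $\mu$.

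**Theorem 6.** *Let $\theta_0\in\Theta_K$ and $n>24(K-1)$. A maximizer $\hat\theta_N$ of $\ell_N$ over $\Theta_K$ exists, and almost surely every sequence of maximizers converges to $\theta_0$. If the true tree is binary, then almost surely the estimated topology is correct for all large $N$. If the true rate matrix is group-based, the same holds for the nonparametric estimator which maximizes $\ell_N$ over $\Theta$.*

## 4 Discussion

For two-state and DNA characters, Theorems 1 and 3 determine, up to a constant factor, how many taxa guarantee that $K$ rate classes cannot make one topology imitate another. The best constant remains open.

For invariable sites with discrete gamma rates, we have not decided whether all parameter values are identified below the bound of Corollary 2. Theorem 5 does not extend as it stands. On a star with five equal edges, the symmetric two-state model provides only two moments for the three parameters $t,\alpha,p$.

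We also do not know whether Theorem 4 holds for every reversible $Q$. Its proof uses the independence of increments along disjoint paths.

## Appendix A. Proofs of the identification results

### A.1 Proofs of the main results

Primes refer to $\theta'$. We write $d(u,v)$ for the distance in $T$, $1_a$ for the $a$th unit vector of $\mathbb R^\kappa$, and $\circ$ for the entrywise product. The matrix $M(t)$ is invertible for all real $t$, and its entries are strictly positive if $t>0$. Under A3, the rate classes are $r_1<\dots<r_k$, $k\le K$, with weights $\mu_j>0$.

An internal vertex $v$ *separates* some disjoint sets of leaves if no component of $T-v$ contains leaves from two of them. For a set $A$ of leaves and a function $F$ of $Y_A=(X_x)_{x\in A}$, let $E_{r,v}F$ be the vector with entries
$$(E_{r,v}F)(a)=E\{F(Y_A)\mid R=r,\ X_v=a\}\qquad(a\in S).$$
This is defined for every $r\ge0$ by the Markov chain with rate $r$. If $u$ lies on the path from $v$ to each leaf of $A$, then
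$$E_{r,v}F=M\{r\,d(u,v)\}\,E_{r,u}F.\tag{1}$$
If $v$ separates $A$ and $B$, and $G$ is a function of $Y_B$, then
$$E_{r,v}(FG)=E_{r,v}F\circ E_{r,v}G,\tag{2}$$
and hence, under A3,
$$E_\theta(FG)=\sum_{j=1}^k\sum_{a\in S}\mu_j\pi_a\,(E_{r_j,v}F)(a)\,(E_{r_j,v}G)(a).\tag{3}$$

Set $c=3$ if both trees are binary and $c=4$ otherwise, and let
$$m=c(K-2)+5.$$
The hypothesis of Theorem 1 gives $n>6(m-1)$. The following two lemmas hold under A1–A3 and are proved in Section A.2.

**Lemma 1.** *Let $|A|\ge m$, and let $v$ separate $A$ from some other leaf. Then the map $F\mapsto(E_{r_1,v}F,\dots,E_{r_k,v}F)$ is onto $\mathbb R^{k\kappa}$. Equivalently, the $k\kappa$ conditional distributions of $Y_A$ given $(R,X_v)$ are linearly independent.*

**Lemma 2.** *Let $|A|\ge m$, let $z\notin A$ be a leaf, and let $v$ separate $A\cup\{z\}$ from some other leaf. Suppose that $A$ meets at least two components of $T-v$, one of which contains $z$. Then there are functions $F$ of $Y_A$ and $f$ of $X_z$ such that*
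$$E_{r_j,v}F=0\quad(j=1,\dots,k),\qquad E_{r_k,v}(Ff)\ne0.$$

We use three known facts.

First, Theorem 4a of Kruskal (1977) has the following special case. Suppose that $a_1,\dots,a_s$ are linearly independent, that $b_1,\dots,b_s$ are linearly independent, and that any two of $c_1,\dots,c_s$ are linearly independent. Then every representation of $\sum_ia_i\otimes b_i\otimes c_i$ as a sum of $s$ arrays of rank one has the same summands, up to order.

Second, the distances between leaves determine a tree satisfying A1, together with its edge lengths (Semple and Steel, 2003, Chapter 7).

Third, a square matrix $\{\exp(-r_js_i)\}_{i,j}$ with distinct $r_j$ and strictly increasing $s_i$ is invertible, because a nontrivial combination of $l$ real exponentials has fewer than $l$ real zeros. By continuity, the sign of its determinant depends only on the ordering of the $r_j$.

We also need the information carried by pairs of leaves; compare Allman, Ané and Rhodes (2008, Section 3). Let $\varphi(s)=\int e^{-rs}\,d\mu(r)$ and $\psi(s)=\int e^{-rs}\,d\mu'(r)$.

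**Lemma 3.** *Let $\theta,\theta'$ satisfy A1 and A2, and let $P_\theta=P_{\theta'}$. Then $\pi=\pi'$, and $Q'$ is a polynomial in $Q$. If $Qf=-\lambda f$ with $f\ne0$ and $\lambda>0$, then $Q'f=-\lambda'f$ with $\lambda'>0$, and*
$$\varphi\{\lambda d(x,y)\}=\psi\{\lambda'd'(x,y)\}$$
*for all leaves $x,y$. If $\mu=\mu'$, then $\theta=\theta'$.*

*Proof.* A single leaf has distribution $\pi$, whatever the rate. For leaves $x\ne y$, the transition matrix from $X_x$ to $X_y$ is therefore
$$\varphi\{-d(x,y)Q\}=\psi\{-d'(x,y)Q'\}.$$
The matrices $-Q$ and $-Q'$ are diagonalizable with nonnegative eigenvalues, and $\varphi,\psi$ are strictly decreasing. Applying $\psi^{-1}$ to the eigenvalues gives the first assertions. If $\varphi=\psi$, we obtain $d(x,y)Q=d'(x,y)Q'$. The normalization in A2 yields $d(x,y)=d'(x,y)$ and $Q=Q'$, and the distances determine the tree. ∎

**Proof of Theorem 1.**

*Step 1 (Two blocks which are separated in both trees).* We find disjoint sets of leaves $A,B,\{z\}$ with $|A|,|B|\ge m$ such that
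$$\begin{aligned}&\text{a vertex of }T\text{ separates }A\cup\{z\}\text{ from }B,\\&\text{a vertex of }T'\text{ separates }A\text{ from }B\cup\{z\}.\end{aligned}\tag{4}$$

Choose a vertex $v_0$ such that each component of $T-v_0$ has at most $n/2$ leaves. If one component has at least $n/3$ leaves, take it. Otherwise, collect components until they first contain at least $n/3$ leaves. This partitions the leaves into sets $U_1,U_2$, separated by $v_0$, each of size at least $n/3$. Define $U_1',U_2'$ in the same way from $T'$.

In the $2\times2$ table with entries $|U_i\cap U_j'|$, every row and column sum exceeds $2(m-1)$. Two entries smaller than $m$ can therefore not share a row or column. So one of the two diagonals has both entries at least $m$. After relabelling, $|U_1\cap U_1'|\ge m$ and $|U_2\cap U_2'|\ge m$.

If there is a leaf $z\in U_1\cap U_2'$, take $A=U_1\cap U_1'$ and $B=U_2\cap U_2'$. If there is a leaf $z\in U_2\cap U_1'$, interchange these two sets.

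In the remaining case $U_i=U_i'$ for $i=1,2$. Root $T$ at $v_0$, and let $u$ be the most recent common ancestor of $U_2$. Then $u$ separates $U_1$ and $U_2$, and $U_2$ meets at least two components of $T-u$. Choose $z\in U_2$ in one of these which contains the fewest leaves. Let $B$ be the part of $U_2$ outside that component, and let $A=U_1$. Then $|B|\ge n/6>m-1$, and (4) holds.

*Step 2 (Three blocks which are separated in both trees).* We show that each tree has a vertex which separates $A$, $B$ and $\{z\}$. Since (4) is symmetric under the exchange of $(T,A)$ and $(T',B)$, it is enough to consider $T$.

Root $T$ at the vertex given by (4), and let $v$ be the most recent common ancestor of $A\cup\{z\}$. Then $v$ separates $A\cup\{z\}$ from $B$, and $A\cup\{z\}$ meets at least two components of $T-v$. Suppose that $v$ does not separate $A$ from $z$. Then Lemma 2 applies and provides functions $F$ and $f$. By (3),
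$$E_\theta(FG)=0\quad\text{for every function }G\text{ of }Y_B.\tag{5}$$
By (3) and Lemma 1 applied to $B$, there is a function $G_0$ of $Y_B$ with $E_\theta(FfG_0)\ne0$.

Let $v'$ separate $A$ from $B\cup\{z\}$ in $T'$. Equation (5) also holds under $\theta'$. Thus (3) and Lemma 1, applied to $B$ in $T'$, give $E'_{r'_j,v'}F=0$ for every rate class $r_j'$. Using (3) once more, we obtain $E_{\theta'}(FfG_0)=0$. This contradicts $P_\theta=P_{\theta'}$.

*Step 3 (Kruskal's theorem).* Let $v$ separate $A,B,\{z\}$ in $T$, and put $t=d(v,z)>0$. The distribution of $(Y_A,Y_B,X_z)$ is the array
$$\sum_{j,a}\mu_j\pi_a\ \mathrm{pr}(Y_A=\cdot\mid R=r_j,X_v=a)\otimes\mathrm{pr}(Y_B=\cdot\mid R=r_j,X_v=a)\otimes M(r_jt)_{a,\cdot}.$$
By Step 2 there is a corresponding representation under $\theta'$. By Lemma 1, the first factors are linearly independent, and so are the second factors. The matrix of joint probabilities of $(Y_A,Y_B)$ therefore has rank $k\kappa$. For the same reason it has rank $k'\kappa$, so $k=k'$.

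For $i>j$ we have
$$M(r_it)=M\{(r_i-r_j)t\}\,M(r_jt).\tag{6}$$
Each row of $M(r_it)$ is thus a convex combination, with strictly positive coefficients, of the linearly independent rows of $M(r_jt)$. In particular, the $k\kappa$ third factors are distinct probability vectors, so any two of them are linearly independent. Kruskal's theorem applies. As all factors are probability vectors, it shows that the rows $M(r_jt)_{a,\cdot}$, with their weights $\mu_j\pi_a$, agree up to order under $\theta$ and $\theta'$.

*Step 4 (Identification of $\mu$).* By (6), the extreme points of the convex hull of these rows are exactly the rows of $M(r_1t)$. Their total weight is $\mu_1$. Remove them and repeat the argument. We find for every $j$ that $\mu_j=\mu_j'$, and that $M(r_jt)$ and $M'(r_j't')$ have the same rows up to order. Comparing absolute values of determinants gives
$$r_j\,t\operatorname{tr}Q=r_j'\,t'\operatorname{tr}Q'\qquad(j=1,\dots,k).$$
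Both rate distributions have mean one, so $t\operatorname{tr}Q=t'\operatorname{tr}Q'\ne0$. Hence $\mu=\mu'$, and Lemma 3 completes the proof. ∎

**Proof of Corollary 2.** Apply Theorem 1 with $K=L+1$. We have $p=\mu(\{0\})$. By Lemma 6 below, the ratios between the positive rates determine $\alpha$. ∎

**Proof of Theorem 3.** We ignore the normalizations in A2, which can be restored by rescaling the edge lengths of each tree.

For $\kappa=2$, take $S=\mathbb Z_2$ with jump rate $1/2$. For $\kappa=4$, take $S=\mathbb Z_2^2$ with jump rates $1/4$, $3/4$ and $5/4$ for the three nonzero increments. Each character $\chi$ of $S$ satisfies $Q\chi=-\lambda(\chi)\chi$. The values $\lambda(\chi)$ are distinct integers, namely $0,1$ or $0,2,3,4$. Let $\Lambda$ be the largest of them, and put $b=\Lambda+1$.

The distribution of $Y$ is determined by its Fourier coefficients $E\prod_x\chi_x(X_x)$. These vanish unless $\prod_x\chi_x=1$. In that case, since the increments along the edges are independent given $R$,
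$$E\prod_x\chi_x(X_x)=\varphi\Big\{\sum_e\lambda(\chi_e)\,t_e\Big\},\tag{7}$$
where $\chi_e$ is the product of the $\chi_x$ on either side of $e$; see Evans and Speed (1993).

Take a binary tree $T$ with an internal edge $e_0$, which meets $e_1,e_2$ at one end and $e_3,e_4$ at the other. Obtain $T'$ by exchanging $e_2$ and $e_3$, together with their subtrees. In both trees give length $\varepsilon$ to $e_0$, length $b^{i-1}$ to $e_i$ $(i=1,\dots,4)$, and length $b^4$ to the other $2n-8$ edges.

The sum $s=\sum_{e\ne e_0}\lambda(\chi_e)t_e$ is the same for both trees. Since $\chi_{e_1}\chi_{e_2}\chi_{e_3}\chi_{e_4}=1$, it takes at most
$$\kappa^3\{1+\Lambda(2n-8)\}\le2\Lambda\kappa^3n\le K$$
values, say $0=s_1<\dots<s_k$. The last four digits of $s$ in base $b$ determine $\chi_{e_1},\dots,\chi_{e_4}$. Hence they determine $\chi_{e_0}$ in each tree. When $s=s_i$, the argument in (7) is therefore $s_i+\varepsilon a_i$ for $T$ and $s_i+\varepsilon a_i'$ for $T'$. Here $a_i,a_i'$ depend only on $i$, and $a_1=a_1'=0$.

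Choose distinct positive rates $r_1,\dots,r_k$, and set
$$H_\varepsilon=\big[\exp\{-r_j(s_i+\varepsilon a_i)\}\big]_{i,j},\qquad H'_\varepsilon=\big[\exp\{-r_j(s_i+\varepsilon a'_i)\}\big]_{i,j}.$$
The matrix $H_0=H_0'$ is invertible. Let $w$ be the uniform probability vector. For small $\varepsilon>0$, the vector $w'=(H_\varepsilon')^{-1}H_\varepsilon w$ is close to $w$, and so has positive entries. These sum to one, because the first rows of both matrices consist of ones. With weights $w$ on $T$ and $w'$ on $T'$, all Fourier coefficients agree. ∎

**Proof of Theorem 4.** It suffices to show that $\mu'$ has at most $K$ support points. We combine a determinant of moments, as in Lindsay (1989), with independence along disjoint paths, which is also used by Mossel and Roch (2013).

By Lemma 3, $Q'$ is group-based for the same group. Fix a nontrivial character $\chi$, so that $Q'\chi=-\lambda\chi$ with $\lambda>0$. Step 1 of the proof of Theorem 1 does not involve the rates. It provides sets $A,B$ of size at least $m\ge2K$ which are separated in both trees.

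Choose $2K$ leaves of $A$, and group them into pairs $(x_l,y_l)$ with minimal total distance in $T'$. The $K$ connecting paths share no edge, since otherwise two pairs could be regrouped with smaller total distance. Put
$$F_i=\prod_{l=1}^i\chi(X_{x_l}-X_{y_l}),\qquad s_i=\lambda\sum_{l=1}^id'(x_l,y_l)\qquad(i=0,\dots,K).$$
Define $G_j$ and $\tilde s_j$ in the same way from $B$, and let $H=\{E(F_iG_j)\}_{i,j=0}^K$.

The functions $F_i$ and $G_j$ do not change when the same group element is added to all states. Under $\theta$, the vectors $E_{r,v}F_i$ and $E_{r,v}G_j$ are therefore constant. By (3), $H$ has rank at most $K$, so $\det H=0$.

In $T'$, all $2K$ paths are edge-disjoint. Hence $H_{ij}=\int e^{-rs_i}e^{-r\tilde s_j}\,d\mu'(r)$. The integral form of the Cauchy–Binet formula gives
$$\det H=\frac1{(K+1)!}\int\det(e^{-r_ls_i})_{i,l}\ \det(e^{-r_l\tilde s_j})_{j,l}\ d\mu'(r_0)\cdots d\mu'(r_K).$$
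The integrand is positive if $r_0,\dots,r_K$ are distinct, and zero otherwise. Thus $\mu'$ cannot have $K+1$ support points. ∎

**Proof of Theorem 5.** Let $P_\theta=P_{\theta'}$. By Lemma 3, it is enough to derive a contradiction from $\alpha\ne\alpha'$.

*Step 1 (Comparison of the Laplace transforms).* Neither rate distribution has an atom at zero, so $h=\psi^{-1}(\varphi(\cdot))$ is an increasing homeomorphism of $(0,\infty)$. We claim that $\eta(s)=h(s)/s$ is strictly monotone.

Let $\xi,\xi'$ be the quantile functions of $\mu,\mu'$. By Lemma 6, $\xi/\xi'$ is monotone and not constant. The claim is symmetric in the two models, so we may assume that this ratio is nondecreasing. Fix $\gamma>0$. There is a $u_0\in[0,1]$ with $\xi\le\gamma\xi'$ on $(0,u_0)$ and $\xi\ge\gamma\xi'$ on $(u_0,1)$. Choose $x_0\in[0,\infty]$ with $\gamma\xi'\le x_0$ on the first interval and $\gamma\xi'\ge x_0$ on the second. Then
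$$\Delta(x)=\mu([0,x])-\mu'([0,x/\gamma])$$
is nonnegative for $x<x_0$ and nonpositive for $x>x_0$. It does not vanish almost everywhere. Further,
$$\varphi(s)-\psi(\gamma s)=s\int_0^\infty e^{-sx}\Delta(x)\,dx.$$
If $x_0=\infty$, the integral is positive. Otherwise its product with $e^{sx_0}$ is strictly increasing in $s$. In both cases, $\eta(s)=\gamma$ has at most one solution. So $\eta$ is continuous and injective, which proves the claim.

Exchanging the two models reverses the direction of monotonicity. From now on we assume that $\eta$ is strictly increasing.

Let $\lambda$ be the largest eigenvalue of $-Q$, with real eigenvector $f$. Following Allman, Ané and Rhodes (2008), we distinguish two cases according to whether $f^2$ is constant.

*Step 2 (Three leaves).* Suppose that $f^2$ is not constant. Then $-Q$ has an eigenvector $g$, with eigenvalue $\beta\in(0,\lambda]$, such that $\nu=\sum_a\pi_af(a)^2g(a)\ne0$. Label three leaves so that $D=d(x,y)$ is the largest of their distances. Put
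$$t=\{d(x,z)+d(y,z)-D\}/2>0,$$
and define $D',t'$ by the same formulas from $d'$. Conditioning on the vertex at which the three paths meet gives
$$E\{f(X_x)f(X_y)g(X_z)\}=\nu\,\varphi(\lambda D+\beta t).$$
The same calculation under $\theta'$ shows that $h(\lambda D+\beta t)=\lambda'D'+\beta't'$.

By Lemma 3, each pair of leaves satisfies $d'/d=(\lambda/\lambda')\,\eta(\lambda d)$. Among our three pairs, this ratio is largest for $x,y$. Hence $t'\le tD'/D$, and
$$\beta't'\le\frac{\beta'D'}{D}\,t=\eta(\beta D)\,\beta t\le\eta(\lambda D)\,\beta t.$$
Adding $\lambda'D'=\eta(\lambda D)\lambda D$ yields $\eta(\lambda D+\beta t)\le\eta(\lambda D)$, a contradiction.

*Step 3 (Four leaves).* Suppose that $f^2$ is constant, and scale $f$ so that $f^2=1$. Among the three pairings of four given leaves, let $D_1+D_2$ be the smallest sum of distances in $T$. Let $D_1',D_2'$ be the distances of the same two pairs in $T'$, and let $D'\le D_1'+D_2'$ be the smallest sum in $T'$. Conditioning on the branching vertices gives
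$$E\prod_xf(X_x)=\varphi\{\lambda(D_1+D_2)\}=\psi(\lambda'D'),$$
where the product runs over the four leaves. As $\eta$ is strictly increasing,
$$\lambda'D'=h(\lambda D_1+\lambda D_2)>h(\lambda D_1)+h(\lambda D_2)=\lambda'(D_1'+D_2'),$$
again a contradiction. ∎

### A.2 Technical lemmas

We construct functions whose conditional expectations vanish at prescribed slow rates, and keep track of what remains possible at one faster rate. Fix $\rho>0$. Throughout, $J$ denotes a finite subset of $[0,\rho)$.

A *block* $(A,v)$ consists of a nonempty set $A$ of leaves and a vertex $v\notin A$. With $F$ ranging over the functions of $Y_A$, we attach to it the subspaces
$$V(A,v;J)=\{E_{\rho,v}F:\ E_{r,v}F=0\text{ for all }r\in J\}\subset\mathbb R^\kappa.$$
For Lemma 2 we also need *marked* blocks. Here a leaf $z\notin A$ and a function $f$ of $X_z$ are fixed, and the subspaces are
$$V(A,v;J)=\{E_{\rho,v}(Ff):\ E_{r,v}F=0\text{ for all }r\in J\cup\{\rho\}\}.$$
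In statements about paths and separation, $z$ counts as a leaf of the marked block. It does not count towards $|A|$.

There are two operations on blocks. If $u$ lies on the path from $v$ to each leaf of the block $(A,u)$, we may *move* the block to $v$. By (1) and invertibility,
$$V(A,v;J)=M\{\rho\,d(u,v)\}\,V(A,u;J).\tag{8}$$
If $v$ separates the leaves of $(A_1,v)$ and $(A_2,v)$, and at most one of these blocks is marked, we may *join* them. The join is marked if one of its parts is. By (2),
$$V(A_1\cup A_2,v;J_1\cup J_2)\supset\{g_1\circ g_2:\ g_i\in V(A_i,v;J_i)\}.\tag{9}$$

Let $q\ge0$ be an integer and $\sigma\in\{0,1,2\}$. A block with subspaces $V(J)$ has *type* $(q,\sigma)$ if the following statements hold for all $J$:

- if $|J|<q$, then $V(J)=\mathbb R^\kappa$;
- if $|J|=q$, then $V(J)$ contains a strictly positive vector;
- if $|J|=q$ and $\sigma\ge1$, then $V(J)=\mathbb R^\kappa$;
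- if $|J|=q+1$ and $\sigma=2$, then $V(J)\ne\{0\}$.

A block may have several types. By a *single leaf* we mean an unmarked block with $|A|=1$. Part (iii) of the next lemma is the counterpart of the step by which Alexandrovich, Holzmann and Leister (2016) gain a dimension from one further observation.

**Lemma 4.**

*(i) A single leaf has type $(0,1)$. The join of two single leaves has type $(1,0)$.*

*(ii) The join of blocks of types $(q_1,\sigma_1)$ and $(q_2,\sigma_2)$ has type $(q_1+q_2,\max\{\sigma_1,\sigma_2\})$.*

*(iii) The join of a block of type $(q,1)$ and a single leaf has type $(q,2)$.*

*(iv) Moving preserves types. If $\sigma_1=2$ and $\sigma_2\ge1$ in (ii), then after being moved a positive distance the join has type $(q_1+q_2+1,0)$.*

*Proof.* Let $x\ne v$ be a leaf, $t=d(v,x)$, $r<\rho$ and $a\in S$. Regard $f_{x,r,a}=M(-rt)1_a$ as a function of $X_x$. Then
$$E_{r,v}f_{x,r,a}=1_a,\qquad E_{\rho,v}f_{x,r,a}=M\{(\rho-r)t\}1_a,\tag{10}$$
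and the second vector is strictly positive.

(i) In both cases $V(\emptyset)=\mathbb R^\kappa$, because $M(\rho t)$ is invertible. For two leaves $x,y$ and $J=\{r\}$, use $F=f_{x,r,1}f_{y,r,2}$. By (2) and (10), $E_{r,v}F=0$ and $E_{\rho,v}F$ is strictly positive.

(ii) Entrywise multiplication by a strictly positive vector is invertible and preserves strict positivity. If $|J|\le q_1+q_2$, split $J$ into sets with $|J_i|\le q_i$. Both subspaces on the right of (9) then contain strictly positive vectors. One of them is $\mathbb R^\kappa$ if $|J|<q_1+q_2$ or if some $\sigma_i\ge1$. If $|J|=q_1+q_2+1$ and, say, $\sigma_1=2$, take $|J_1|=q_1+1$ and $|J_2|=q_2$. Then (9) provides the product of a nonzero vector and a strictly positive one.

(iii) By (ii), the join has type $(q,1)$. Let $J=J_1\cup\{r\}$ with $|J_1|=q$. The functions $F$ admitted in the definition of $V(A,v;J_1)$ form a vector space, which is mapped linearly onto $V(A,v;J_1)=\mathbb R^\kappa$. Impose the further linear condition $(E_{r,v}F)(1)=0$. The image still has dimension at least $\kappa-1\ge1$, so some such $F$ has a nonzero image. By (2) and (10), we have $E_{r,v}(Ff_{x,r,1})=0$, where $x$ is the single leaf. The image of $Ff_{x,r,1}$ is that of $F$ multiplied by a strictly positive vector, and so is nonzero.

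(iv) The matrix in (8) is invertible and stochastic, so moving preserves types. Now let $\sigma_1=2$ and $\sigma_2\ge1$. By (ii), the subspace of the join is $\mathbb R^\kappa$ whenever $|J|\le q_1+q_2$. If $|J|=q_1+q_2+1$, then by (9) it contains the products of one nonzero vector with all vectors of $\mathbb R^\kappa$. Hence it contains a unit vector. A move over a positive distance turns this into a strictly positive vector. ∎

To count the leaves spent in these operations, put
$$W(q,\sigma)=c(q-1)+2+\sigma.$$
An unmarked block is *good* if it has a type with $|A|\le W(q,\sigma)$. A marked block is *good* if it has a type with $|A|\le W(q,\sigma)+c+1$.

**Lemma 5.** *Let $(A_1,u),\dots,(A_l,u)$, $l\ge2$, be blocks whose leaves lie in $l$ different components of $T-u$, one for each block. Let $v$ lie in a further component. Suppose that at most one block is marked, and that each block is good or a single leaf. Then $(A_1\cup\dots\cup A_l,v)$ is good.*

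*Proof.* Join the single leaves in pairs, leaving at most one of them over. The pairs are good by Lemma 4(i), since $W(1,0)=2$. There is now at least one good block.

Next join all the good blocks successively. In Lemma 4(ii),
$$W(q_1+q_2,\max\{\sigma_1,\sigma_2\})-W(q_1,\sigma_1)-W(q_2,\sigma_2)=c-2-\min\{\sigma_1,\sigma_2\}.$$
So the join is good, except possibly when $c=3$ and $\sigma_1=\sigma_2=2$. In that case the tree is binary, so $l=2$ and nothing else has to be joined. After the move to $v$, Lemma 4(iv) gives the type $(q_1+q_2+1,0)$. This suffices, because for $c=3$
$$W(q_1+q_2+1,0)=W(q_1,2)+W(q_2,2).$$

In all other cases, join the remaining single leaf, if there is one, and move to $v$. By parts (ii), (iii) and (iv) of Lemma 4, respectively, such a leaf changes the type as follows:
$$(q,0)\to(q,1),\qquad(q,1)\to(q,2),\qquad(q,2)\to(q+1,0).$$
Each change increases $W$ by at least one. ∎

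It follows by induction on $|A|$ that an unmarked block $(A,v)$ is good if $|A|\ge2$ and $A$ lies in one component of $T-v$. Indeed, root $T$ at $v$ and apply Lemma 5 at the most recent common ancestor of $A$.

We record a consequence for unmarked blocks. If $v$ separates $A$ from some other leaf, then there is an integer $\ell\ge0$ with
$$|A|\le c\ell+2,\qquad V(A,v;J)=\mathbb R^\kappa\quad(|J|\le\ell).\tag{11}$$
For $|A|=1$, take $\ell=0$. Otherwise, move the block to the neighbour of $v$ in the direction of the other leaf. There it is good, with some type $(q,\sigma)$. Take $\ell=q-1$ if $\sigma=0$, in which case $q\ge1$, and $\ell=q$ otherwise. Then (11) follows from (8).

**Proof of Lemma 1.** The map $F\mapsto E_{r_1,v}F$ is onto $\mathbb R^\kappa$, already for functions of one leaf. For $j\ge2$, take $\rho=r_j$ and $J=\{r_1,\dots,r_{j-1}\}$. Since $|A|>c(K-2)+2$, we have $\ell\ge K-1$ in (11). We can therefore prescribe $E_{r_j,v}F$ arbitrarily while keeping $E_{r_i,v}F=0$ for all $i<j$. This triangular structure gives surjectivity. ∎

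**Proof of Lemma 2.** Take $\rho=r_k$, which is positive by A2, and root $T$ at $v$.

Let $w$ be the last vertex on the path from $v$ to $z$ which has descendants in $A$, and let $A_1$ be the set of these descendants. Then $w$ separates $A_1$ from $z$. Also $w\ne v$, because $z$ shares a component of $T-v$ with a leaf of $A$.

Let $u$ be the last vertex on the path from $v$ to $w$ which has descendants in $A\setminus A_1$, and let $A_2$ be the set of these descendants. This vertex exists because $A$ meets two components of $T-v$. It separates $A_1\cup\{z\}$ from $A_2$, and $s=d(u,w)>0$.

We mark with the leaf $z$ and the function $f=M\{-\rho\,d(w,z)\}1_1$, for which $E_{\rho,w}f=1_1$.

Apply (11) to the unmarked blocks $(A_1,u)$ and $(A_2,u)$, obtaining $\ell_1$ and $\ell_2$. Let $|J|\le\ell_1+\ell_2$, and split $J$ into sets with $|J_i|\le\ell_i$. Given states $a\ne b$, choose functions $F_i$ of $Y_{A_i}$ with
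$$E_{r,u}F_i=0\quad(r\in J_i),\qquad E_{\rho,u}F_1=1_a,\qquad E_{\rho,u}F_2=1_b.$$
Then $E_{r,u}(F_1F_2)=0$ for all $r\in J\cup\{\rho\}$. On the other hand, (1) and (2) give
$$E_{\rho,u}(F_1F_2f)=1_b\circ M(\rho s)\{1_1\circ M(-\rho s)1_a\}=M(\rho s)_{b1}\,M(-\rho s)_{1a}\,1_b.$$
The first row of $M(-\rho s)$ has at least two nonzero entries, since its product with the strictly positive matrix $M(\rho s)$ is a unit vector. For every $b$ we can thus choose $a\ne b$ so that the last expression is a nonzero multiple of $1_b$. The marked block $(A_1\cup A_2,u)$ therefore has type $(\ell_1+\ell_2,1)$. It is good, because
$$|A_1\cup A_2|\le c(\ell_1+\ell_2)+4=W(\ell_1+\ell_2,1)+c+1.$$

Let $v^*$ be a neighbour of $v$ in a component of $T-v$ which contains no leaf of $A\cup\{z\}$. Move the marked block along the path from $u$ to $v^*$. At each vertex where further leaves of $A$ branch off, they form single leaves or good unmarked blocks, one for each component, and we apply Lemma 5. We conclude that the marked block $(A,v^*)$ is good. So it has a type $(q,\sigma)$ with
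$$c(K-2)+5\le|A|\le cq+3+\sigma.$$
Hence either $q\ge K-1$, or $q=K-2$ and $\sigma=2$. In both cases $V(A,v^*;J)\ne\{0\}$ for $J=\{r_1,\dots,r_{k-1}\}$. By (8), the same holds at $v$, which is the assertion. ∎

The last lemma is a consequence of the known ordering of gamma distributions (van Zwet, 1964). We include a direct proof.

**Lemma 6.** *For two gamma distributions with different shapes, the ratio of the quantile functions is strictly monotone. The ratio of the $j$th rates of their discretizations is strictly monotone in $j$.*

*Proof.* Let $\Phi$ and $\tilde\Phi$ be the distribution functions, and let $\gamma>0$. The function $\Phi(x)-\tilde\Phi(x/\gamma)$ tends to zero at $0$ and at $\infty$. Its derivative vanishes exactly where $(\alpha-\alpha')\log x$ equals a certain affine function of $x$, and this happens at most twice. By Rolle's theorem, the function has at most one positive zero. The ratio of the quantile functions thus takes each value $\gamma$ at most once. Being continuous, it is strictly monotone.

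Up to a common factor, the ratio of the $j$th rates is a value or a weighted average of this ratio on the interval $((j-1)/L,j/L)$. This gives the second statement. ∎

## Appendix B. Proof for maximum likelihood estimation

**Proof of Theorem 6.** We use the classical argument of Wald (1949). Every tree arises from one of finitely many binary trees by giving some internal edges length zero and contracting them. In this representation, $\Theta$ and $\Theta_K$ are parametrized by finite unions of compact sets. On these sets, the distances between leaves are continuous, and the pattern probabilities are continuous and strictly positive. Maximizers therefore exist.

Almost surely, the empirical pattern frequencies converge to $P_{\theta_0}$. On this event, let $\theta^*$ be the limit of a convergent subsequence of the represented maximizers. Passing to the limit in $N^{-1}\ell_N(\hat\theta_N)\ge N^{-1}\ell_N(\theta_0)$ gives
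$$\sum_yP_{\theta_0}(y)\log\frac{P_{\theta_0}(y)}{P_{\theta^*}(y)}\le0.$$
Hence $P_{\theta^*}=P_{\theta_0}$. Theorem 1 for $\Theta_K$, or Theorem 4 for $\Theta$, shows that $\theta^*=\theta_0$. By compactness, $\hat\theta_N\to\theta_0$.

Finally, in a binary tree each set of four leaves has a unique pairing with the smallest sum of distances, and these pairings determine the topology (Semple and Steel, 2003). The strict inequalities involved hold for $\hat\theta_N$ once $N$ is large. ∎

## References

Alexandrovich, G., Holzmann, H. and Leister, A. (2016). Nonparametric identification and maximum likelihood estimation for hidden Markov models. *Biometrika* 103, 423–434.

Allman, E. S., Ané, C. and Rhodes, J. A. (2008). Identifiability of a Markovian model of molecular evolution with gamma-distributed rates. *Adv. Appl. Probab.* 40, 229–249.

Allman, E. S., Matias, C. and Rhodes, J. A. (2009). Identifiability of parameters in latent structure models with many observed variables. *Ann. Statist.* 37, 3099–3132.

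Allman, E. S. and Rhodes, J. A. (2006). The identifiability of tree topology for phylogenetic models, including covarion and mixture models. *J. Comput. Biol.* 13, 1101–1113.

Chai, J. and Housworth, E. A. (2011). On Rogers' proof of identifiability for the GTR+Γ+I model. *Syst. Biol.* 60, 713–718.

Chang, J. T. (1996). Full reconstruction of Markov models on evolutionary trees: identifiability and consistency. *Math. Biosci.* 137, 51–73.

Evans, S. N. and Speed, T. P. (1993). Invariants of some probability models used in phylogenetic inference. *Ann. Statist.* 21, 355–377.

Kagy, B. and Sullivant, S. (2025). Identifiability of large phylogenetic mixtures for many phylogenetic model structures. arXiv:2508.05832.

Kruskal, J. B. (1977). Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. *Linear Algebra Appl.* 18, 95–138.

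Lindsay, B. G. (1989). Moment matrices: applications in mixtures. *Ann. Statist.* 17, 722–740.

Mossel, E. and Roch, S. (2013). Identifiability and inference of non-parametric rates-across-sites models on large-scale phylogenies. *J. Math. Biol.* 67, 767–797.

Nguyen, L.-T., von Haeseler, A. and Minh, B. Q. (2018). Complex models of sequence evolution require accurate estimators as exemplified with the invariable site plus gamma model. *Syst. Biol.* 67, 552–558.

Rhodes, J. A. and Sullivant, S. (2012). Identifiability of large phylogenetic mixture models. *Bull. Math. Biol.* 74, 212–231.

Semple, C. and Steel, M. (2003). *Phylogenetics*. Oxford University Press.

Steel, M. A., Székely, L. A. and Hendy, M. D. (1994). Reconstructing trees when sequence sites evolve at variable rates. *J. Comput. Biol.* 1, 153–163.

van Zwet, W. R. (1964). *Convex Transformations of Random Variables*. Mathematisch Centrum, Amsterdam.

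Wald, A. (1949). Note on the consistency of the maximum likelihood estimate. *Ann. Math. Statist.* 20, 595–601.

Wu, J. and Susko, E. (2010). Rate-variation need not defeat phylogenetic inference through pairwise sequence comparisons. *J. Theor. Biol.* 263, 587–589.

Yang, Z. (1994). Maximum likelihood phylogenetic estimation from DNA sequences with variable rates over sites: approximate methods. *J. Mol. Evol.* 39, 306–314.

Yang, Z. (1995). A space-time process model for the evolution of DNA sequences. *Genetics* 139, 993–1005.

Yourdkhani, S., Allman, E. S. and Rhodes, J. A. (2021). Parameter identifiability for a profile mixture model of protein evolution. *J. Comput. Biol.* 28, 570–586.
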